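\documentclass[onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Liquid--vacuum coexistence in a disordered dipolar Bose gas with
Lee-Huang-Yang corrections, to all orders in the disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the ground state of a three-dimensional Bose gas with dominant
dipolar interactions and Lee-Huang-Yang corrections in a weak random potential.
The energy is not convex in the density, so a perturbative solution of the
Gross-Pitaevskii equation need not describe the ground state. We prove that it
does, to every order in the disorder and in the thermodynamic limit, above a
density $n_c$ that we compute. Below $n_c$ the system separates into the
disordered liquid and vacuum. The chemical potential is then constant to every
order, and the glassy fraction and the superfluid density follow a lever rule.
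At second order, disorder strengthens the binding of the liquid, lowers $n_c$,
and adds a term to the known equation of state. Explicit formulas are given for
a laser speckle.
\end{abstract}

\maketitle

\section{Introduction}

A random potential deforms a Bose-Einstein condensate and reduces its superfluid
density. Both effects were computed to second order in the potential by Huang
and Meng \cite{HM}, and later by perturbative solution of the Gross-Pitaevskii
equation \cite{LSP,Gaul}. With dipole-dipole interactions (DDI) the superfluid
density becomes a tensor \cite{Krum,Nik}. These expansions require the relative
dipolar strength $\epsilon_{dd}$ to be below one.

For $\epsilon_{dd}>1$ the gas is stabilized by the Lee-Huang-Yang (LHY)
correction \cite{LHY,Lima}. It forms self-bound droplets
\cite{Wach,Schmitt,Chom}, as binary mixtures do \cite{Petrov}. The clean liquid
has a saturation density, which large droplets approach \cite{Pal}, and a
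spinodal at a lower density \cite{Cherny}.

Boudjem\^aa \cite{B} added weak disorder to this regime. He obtained the glassy
fraction, equation of state, compressibility and superfluid density at second
order. For droplets of a mixture, the disorder shift of the equilibrium density
was studied by Abbas and Boudjem\^aa within Bogoliubov theory \cite{AB}. These
calculations expand about a uniform state. They do not bound the remainder or
show that the state found has the lowest energy.

The second point matters, because the liquid competes with the vacuum. Disorder
acts on the two phases as a random field, which can break them into domains
\cite{IM} and which rounds such transitions in two dimensions \cite{AW}. The
three-dimensional stability results of Refs.~\cite{BK,DO,DZ,Chen} use a symmetry
between the phases. Liquid and vacuum have no such symmetry. In addition, the DDI
is not absolutely integrable, and a speckle potential is unbounded. Rigorous
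results on disordered condensates, such as Ref.~\cite{KMSY}, treat repulsive
interactions, for which the energy is convex in the density.

In this paper we prove an expansion of the true ground state of the model of
Ref.~\cite{B}, to arbitrary order in the disorder and at every fixed density.
It identifies the densities at which the second-order theory holds and gives
the formulas that replace it elsewhere. The main step is a lower bound on the
energy of an arbitrary configuration. It shows that liquid--vacuum interfaces
cannot profit from the disorder at any finite order.

Section~\ref{model} defines the model and states the results.
Section~\ref{proof} contains the proof. Section~\ref{speckle} treats the laser
speckle, and Sec.~\ref{concl} lists what remains open.

\section{Model}\label{model}

We consider dipoles polarized along $z$ in a periodic cube of side $L$. An
overbar is the average over the cube,
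$F_{\bf k}=\overline{Fe^{-i{\bf k\cdot r}}}$, and $\langle\cdot\rangle$ is the
disorder average. A ground state of density $n$ minimizes
\begin{equation}\label{phys}
\overline{\frac{\hbar^2}{2m}|\nabla\psi|^2+U\psi^2+\frac12\psi^2(V*\psi^2)
+\frac25 g_{\rm LHY}\psi^5},\qquad
V({\bf k})=g(1-\epsilon_{dd})+3g\epsilon_{dd}\cos^2\theta_{\bf k},
\end{equation}
over $\psi\ge0$ with $\overline{\psi^2}=n$. Here $g,g_{\rm LHY}>0$,
$\epsilon_{dd}>1$, and $\theta_{\bf k}$ is the angle between ${\bf k}$ and the
$z$ axis. We set $\cos\theta_{\bf k}=0$ at ${\bf k}=0$. Another convention would
shift the chemical potential by a multiple of $n$ and leave the ground states at
fixed $n$ unchanged. Minimizers exist by the direct method. They need not be
unique, and our results hold for any measurable choice.

We measure density, energy and length in units of
\begin{equation}
n_*=\left[\frac{5g(\epsilon_{dd}-1)}{6g_{\rm LHY}}\right]^2,\qquad
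E_*=\frac{g(\epsilon_{dd}-1)n_*}{6},\qquad
\xi_*=\frac{\hbar}{\sqrt{2mE_*}} .
\end{equation}
With $D=9\epsilon_{dd}/(\epsilon_{dd}-1)$, the energy density (\ref{phys})
becomes
\begin{equation}\label{E}
{\cal E}[\psi]=\overline{|\nabla\psi|^2+U\psi^2-3\psi^4+2\psi^5
+D|\nabla\phi[\psi^2]|^2},\qquad \phi[\rho]=\partial_z\Delta^{-1}\rho,
\end{equation}
where $\Delta^{-1}$ annihilates constants. The Gross-Pitaevskii equation is
\begin{equation}\label{GP}
\mu\psi=\left(-\Delta+U-6\psi^2+5\psi^3+2D\,\partial_z\phi[\psi^2]\right)\psi .
\end{equation}
Without disorder the energy per particle has its minimum $-1$ at $n=1$.

\subsection{The random potential}

Call a finite family of real, jointly stationary random fields \emph{regular}
if the joint cumulants of its members satisfy
\begin{equation}\label{reg}
\left|\langle F^{(1)}_{{\bf k}_1};\dots;F^{(\ell)}_{{\bf k}_\ell}\rangle\right|
\le C_{\ell,N}\,L^{3-3\ell}\prod_{i=1}^{\ell}(1+|{\bf k}_i|)^{-N}
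\end{equation}
for all $\ell\ge1$ and $N\ge0$, with constants independent of $L$. By
stationarity these cumulants vanish unless $\sum_i{\bf k}_i=0$.

We assume $U=\lambda u$, where $u$ is regular and $\langle u\rangle=0$. We also
assume that $L^3\langle|U_{\bf k}|^2\rangle$ converges locally uniformly to a
continuous spectrum $R({\bf k})$. Gaussian potentials with a continuous,
rapidly decreasing spectrum qualify. So does the speckle of Sec.~\ref{speckle}.

\medskip\noindent\textbf{Lemma.}
\emph{(a) A regular family stays regular when one adjoins linear combinations
or products of its members, or their images under Fourier multipliers of at most
polynomial growth. (b) If $F$ is regular, then $F({\bf r})$,
$\nabla\Delta^{-1}F({\bf r})$ and $L^{3/2}(\overline F-\langle F\rangle)$ have
all moments bounded uniformly in $L$.}

\medskip\noindent\emph{Proof.}
(a) Only products need an argument. Write them as convolutions in ${\bf k}$,
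and consider a joint cumulant of $\ell$ products with $t$ factors in all. By the
Leonov-Shiryaev formula \cite{LS}, it is a sum over the partitions of the
factors that connect all $\ell$ products. Each term is the product of the
cumulants of the blocks. A partition with $B$ blocks carries $L^{3(B-t)}$.
Momentum conservation imposes $\ell+B-1$ independent constraints on the $t$
momenta. Each of the $t-\ell-B+1$ free sums converges and contributes $O(L^3)$,
so the total power is $L^{3-3\ell}$. Every external momentum is a sum of
internal ones, so the rapid decay is inherited.

(b) Let $\gamma({\bf k})=|{\bf k}|^{-1}(1+|{\bf k}|)^{-3}$ and $\gamma(0)=0$. In
three dimensions the norms $\|\gamma\|_1$ and $\|\gamma\|_2$, taken with the
measure $L^{-3}\sum_{\bf k}$, are bounded. For $\ell\ge2$, the $\ell$th cumulant
of a component of $\nabla\Delta^{-1}F({\bf r})$ is at most a constant times the
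$\ell$-fold convolution of $\gamma$ at the origin. Young's inequality bounds
this by $\|\gamma\|_2^2\|\gamma\|_1^{\ell-2}$. The other two statements follow
directly from Eq.~(\ref{reg}). $\square$

\subsection{The perturbative liquid}

Fix an integer $M\ge3$. Let $\psi_0\ge0.9$ vary in a bounded interval and put
$\mu=5\psi_0^3-6\psi_0^2$. As in Ref.~\cite{B}, we insert
$\psi=\sum_i\lambda^i\psi_i$ into Eq.~(\ref{GP}). The first order is
\begin{equation}\label{first}
\psi_{1,{\bf k}}=-\frac{\psi_0u_{\bf k}}{\Omega({\bf k})},\qquad
\Omega({\bf k})=k^2+3\psi_0^2(5\psi_0-4)+4D\psi_0^2\cos^2\theta_{\bf k}>0 .
\end{equation}
At each higher order, $\Omega\psi_i$ is built from $u$ and the lower orders by
products and by the bounded multiplier $\cos^2\theta_{\bf k}$. By the Lemma, the
$\psi_i$ and their $\psi_0$-derivatives are regular. We define
\begin{equation}
\Psi=\sum_{i=0}^{2M}\lambda^i\psi_i,\qquad \Phi=\phi[\Psi^2],\qquad
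p=3\Psi^4(\Psi-1),\qquad \Pi=p+D|\nabla\Phi|^2 .
\end{equation}

For a constant vector ${\bf q}$, let ${\bf v}={\bf q}+\nabla\vartheta$, with
periodic $\vartheta$, solve $\nabla\cdot(\Psi^2{\bf v})=0$ through order
$\lambda^{2M}$. It is obtained by iterating
$\nabla\vartheta=-\psi_0^{-2}{\sf P}[(\Psi^2-\psi_0^2){\bf v}]$ and truncating
at that order, where ${\sf P}=\nabla\Delta^{-1}\nabla\cdot$ is the longitudinal
projection. Hence ${\bf v}$ is regular. The density, pressure and symmetric
superfluid tensor of the perturbative liquid are
\begin{equation}
\nu=\langle\Psi^2\rangle,\qquad P=\langle\Pi\rangle,\qquad
{\bf q}\cdot\hat\nu_s{\bf q}=\langle\Psi^2|{\bf v}|^2\rangle .
\end{equation}
They are polynomials in $\lambda$ without linear terms. Their coefficients, and
the $\psi_0$-derivatives of these, are bounded uniformly in $L$.

For small $\lambda$ it follows that $\mu$, $\nu$ and $P$ increase with $\psi_0$,
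and that $P$ has a single zero, at $\psi_0=1+O(\lambda^2)$. Let $\mu_c$ and
$n_c$ be the values of $\mu$ and $\nu$ there. Given a density $n$, we set
\begin{equation}\label{f}
f=\min(1,n/n_c)
\end{equation}
and choose $\psi_0$ so that $\nu=n/f$. Then $P\ge0$ and $fP=P$.

The superfluid density of the actual system is read off from the energy of a
steady flow. We define
\begin{equation}
e(n,{\bf J})=\inf\left\{{\cal E}[\psi]+\overline{|{\bf j}|^2/\psi^2}\;:\;
\overline{\psi^2}=n,\ \nabla\cdot{\bf j}=0,\ \overline{\bf j}={\bf J}\right\}.
\end{equation}
For fixed $\psi>0$ the optimal ${\bf j}/\psi^2$ is irrotational. A superfluid
with tensor $\hat n_s$ has flow energy ${\bf J}\cdot\hat n_s^{-1}{\bf J}$.

\subsection{The ground state}

\noindent\textbf{Theorem.}
\emph{Fix $\epsilon_{dd}>1$, $M\ge3$ and $0<n_1<n_2$, and put
$\tau=\lambda^M+L^{-1/4}$. Let $\simeq$ mean that the disorder average of the
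absolute difference of the two sides is at most $C\tau$. There is a constant $C$
such that the following holds for all small enough $\tau$, all $n\in[n_1,n_2]$
and any ground state $\psi$ of density $n$.}
\begin{enumerate}
\item[(i)] \emph{There is a function $0\le\chi\le1$ with $\overline\chi\simeq f$
and $\overline{(\psi-\chi\Psi)^2+\chi(1-\chi)+|\nabla\chi|}\simeq0$.}
\item[(ii)] \emph{$\overline\psi\simeq f\langle\Psi\rangle$. The glassy density
$n_R=n-\langle\overline\psi\rangle^2$ therefore equals
$n-f^2\langle\Psi\rangle^2+O(\tau)$.}
\item[(iii)] \emph{${\cal E}[\psi]\simeq\mu n-P$, and the Lagrange multiplier
$\mu_L$ of $\psi$ satisfies $\mu_L\simeq\mu$.}
\item[(iv)] \emph{If the chemical potential $\mu$ is prescribed instead of $n$,
the minimizers of ${\cal E}[\psi]-\mu\overline{\psi^2}$ have density $\simeq0$
for $\mu\le\mu_c-\tau$. They have density $\simeq\nu(\mu)$ for
$\mu\ge\mu_c+\tau$, as long as $\nu(\mu)\le n_2$.}
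\item[(v)] \emph{For ${\bf J}$ in the $xz$ plane with $|{\bf J}|\le1$,}
\[
\langle e(n,{\bf J})\rangle=\mu n-P+{\bf J}\cdot(f\hat\nu_s)^{-1}{\bf J}
+O(|{\bf J}|^4+\tau^2).
\]
\end{enumerate}

Since $M$ is arbitrary, the errors at $L\to\infty$ can be made smaller than any
power of $\lambda$. By (i), a fraction $f$ of the volume is filled with the
perturbative liquid and the rest is empty. The interface area per unit volume
vanishes to every order. By (iv), the density rises from $0$ to $n_c$ within a
window of $\mu$ narrower than any power of $\lambda$. By (v), a current
$|{\bf J}|=\tau^{1/2}$ measures $\hat n_s=f\hat\nu_s$ with error $O(\tau)$.

We now extract the second order, for $L\to\infty$. Equation (\ref{liq}) below
shows that $-P$ is the grand potential of $\Psi$. Since $\Psi$ is a stationary
point, $dP/d\mu=\nu+O(\lambda^{2M+1})$. Completing the square in $\psi_1$ and
passing to fixed density gives the energy of the liquid,
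\begin{equation}\label{e2}
e(n)=-3n^2+2n^{5/2}-n\int_{\bf k}\frac{R}{\Omega}+O(\lambda^3),\qquad
\Omega=k^2-12n+15n^{3/2}+4Dn\cos^2\theta_{\bf k},
\end{equation}
with $\int_{\bf k}=\int d^3k/(2\pi)^3$. The remainder may be differentiated in
$n$. In the original units $\Omega=E_k+2nV({\bf k})+3g_{\rm LHY}n^{3/2}$, where
$E_k=\hbar^2k^2/2m$. For $n\ge n_c$ we obtain, up to $O(\lambda^3)$,
\begin{align}
n_R&=n\int_{\bf k}\frac{R}{\Omega^2},\qquad
\hat n_s=n-4n\int_{\bf k}\frac{R}{\Omega^2}\,
\frac{{\bf k}\otimes{\bf k}}{k^2},\label{nR}\\
\mu&=nV(0)+g_{\rm LHY}n^{3/2}-\int_{\bf k}\frac{E_kR}{\Omega^2}
+\frac32g_{\rm LHY}\sqrt n\,n_R .\label{mu}
\end{align}
Equations (\ref{nR}) are those of Ref.~\cite{B}, now established for the ground
state. The last term of Eq.~(\ref{mu}) is absent there. It arises because the
LHY term contributes $6g_{\rm LHY}\psi_0^2\psi_1^2$ to the second-order
equation, whereas Ref.~\cite{B} has $9/2$ in place of $6$. Its $n$-derivative
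must likewise be added to the $\partial\mu/\partial n$ that gives the
compressibility. We omit the constant $\int_{\bf k}R/E_k$, which Ref.~\cite{B}
adds in order to treat white noise.

The coexistence point is where $e(n)/n$ is stationary. In reduced units, at
$n=1$, the clean part of $e/n$ has second derivative $3/2$, and
$\partial_n\Omega=21/2+4D\cos^2\theta_{\bf k}$. Equations (\ref{e2}) and
(\ref{nR}) then give, in the original units and up to $O(\lambda^3)$,
\begin{equation}\label{coex}
\mu_c=-E_*-\int_{\bf k}\frac{R}{\Omega},\qquad
n_*-n_c=7n_R+\frac{6\epsilon_{dd}}{\epsilon_{dd}-1}\,(n_c-n_s^{\parallel}).
\end{equation}
The right-hand sides refer to the saturated liquid, and $n_s^\parallel$ is the
$zz$ component of $\hat n_s$. Disorder thus binds the liquid more strongly and
makes it more dilute. The second relation holds for every disorder spectrum.

For $n<n_c$, Eqs.~(\ref{nR}) and (\ref{mu}) do not describe the ground state.
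To every order they are replaced by
\begin{equation}\label{lever}
\mu=\mu_c,\qquad
\frac{n_R(n)}{n}=1-\frac{n}{n_c}\left[1-\frac{n_R(n_c)}{n_c}\right],\qquad
\hat n_s(n)=\frac{n}{n_c}\,\hat n_s(n_c).
\end{equation}
The integrals in Eq.~(\ref{nR}) stay finite down to the spinodal
$n=16n_*/25$, so they give no warning of this change. Between $16n_*/25$ and
$n_*$ they predict $n_R/n\to0$ as $\lambda\to0$, while the true limit is
$1-n/n_*$. This large value reflects phase separation and does not signal a Bose
glass.

\section{Validity of the expansion}\label{proof}

The proof compares an arbitrary $\psi\ge0$ of finite energy with $\Psi$. The
constants $c,C>0$ do not depend on $\lambda$, $L$, $\psi$ or the realization. A
random quantity is called $O(x)$ if each of its moment norms is bounded by a
constant times $x$.

\subsection{An exact identity}

Let ${\bf b}$ be the Taylor polynomial in $\lambda$, of degree $2M$, of
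$\nabla\Psi/\Psi$. It is regular, and
$\nabla\Psi-{\bf b}\Psi=O(\lambda^{2M+1})$. Dividing Eq.~(\ref{GP}) by $\psi$
shows that
\begin{equation}
h=\nabla\cdot{\bf b}+|{\bf b}|^2-U+\mu+6\Psi^2-5\Psi^3-2D\partial_z\Phi
=O(\lambda^{2M+1}).
\end{equation}
Integration by parts gives
$\overline{|\nabla\psi|^2}=\overline{|\nabla\psi-{\bf b}\psi|^2
-\psi^2(\nabla\cdot{\bf b}+|{\bf b}|^2)}$. This is the usual ground-state
substitution \cite{LM}, written so that $\Psi$ need not be positive. It yields
\begin{equation}\label{id}
{\cal E}[\psi]-\mu\overline{\psi^2}=
\overline{|\nabla\psi-{\bf b}\psi|^2+T-p-h\psi^2-2D\psi^2\partial_z\Phi
+D|\nabla\phi[\psi^2]|^2},
\end{equation}
where
\begin{align}
T&=2\psi^5-3\psi^4+(6\Psi^2-5\Psi^3)\psi^2+p\label{T1}\\
&=(\psi-\Psi)^2\left[\psi^2(2\psi+4\Psi-3)
+3\Psi(\Psi-1)(2\psi+\Psi)\right].\label{T2}
\end{align}
The identity is algebraic and also holds for $\psi=\Psi$. Since
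$\overline{\Psi^2\partial_z\Phi}=\overline{|\nabla\Phi|^2}$, it gives
\begin{equation}\label{liq}
\left\langle{\cal E}[\Psi]-\mu\overline{\Psi^2}\right\rangle
=-P+O(\lambda^{2M+1}).
\end{equation}

\subsection{Lower bound}

Fix a small numerical constant $\delta$. For small $\lambda$, all the values of
$\psi_0$ that we need exceed $1-\delta$. We distinguish two cases.
\begin{itemize}
\item If $\psi_0\ge1+\delta$, put $\chi=1$ and $d=|\psi-\Psi|$.
\item Otherwise put $d=\min(\psi,|\psi-\Psi|)$. Let $\chi$ be the function of
$\psi$ that is $0$ for $\psi\le1/3$, is $1$ for $\psi\ge2/3$, and is linear in
between.
\end{itemize}
The distance of $\psi$ from the two phases is measured by
\begin{equation}
Q=|\nabla\psi-{\bf b}\psi|^2+(1+\psi^3)d^2 .
\end{equation}

Two standard devices make the right-hand side of Eq.~(\ref{id}) local. The first
is the dual principle of magnetostatics \cite{Brown}. For any periodic $\eta$,
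\begin{equation}\label{dual}
\overline{|\nabla\phi[\rho]|^2}\ge
\overline{2\rho\,\partial_z\eta-|\nabla\eta|^2},
\end{equation}
because the difference is $\overline{|\nabla(\phi[\rho]-\eta)|^2}$. We choose
$\eta=\chi\tilde\Phi$, where $\tilde\Phi$ is $\Phi$ clipped to
$[-\zeta,\zeta]$ and $0<\zeta\le\delta/2$ is fixed below. The second device,
familiar from interfaces with oscillating forcing \cite{DLN}, turns a
fluctuating bulk term into a surface term:
\begin{equation}\label{div}
\overline{\chi F}=\overline\chi\,\overline F
-\overline{\nabla\chi\cdot\nabla\Delta^{-1}F}.
\end{equation}
We apply it to $F=\Pi$ and write ${\bf G}=\nabla\Delta^{-1}\Pi$. Equations
(\ref{id}), (\ref{dual}) and (\ref{div}) give
\begin{align}
{\cal E}[\psi]-\mu\overline{\psi^2}&\ge
\overline{\cal I}-\overline\chi\,\overline\Pi,\label{loc}\\
{\cal I}&=|\nabla\psi-{\bf b}\psi|^2+[T-(1-\chi)p]-h\psi^2+D{\cal M}
+{\bf G}\cdot\nabla\chi,\nonumber\\
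{\cal M}&=2\psi^2\partial_z(\eta-\Phi)-|\nabla\eta|^2+\chi|\nabla\Phi|^2 .
\nonumber
\end{align}

To bound ${\cal I}$ pointwise, introduce the fields
\begin{equation}
Z=|\Psi-\psi_0|+|{\bf b}|+|\Phi|+|\nabla\Phi|+|{\bf G}|+|h|,\qquad
Y=|h|+(1+Z)^5\,{\bf 1}_{Z\ge\zeta}.
\end{equation}
Neither depends on $\psi$. By the Lemma, $Z=O(\lambda)$; for $\Phi$ and
${\bf G}$ this is where three dimensions are needed. Since
${\bf 1}_{Z\ge\zeta}\le(Z/\zeta)^{2M+1}$, we have $Y=O(\lambda^{2M+1})$.

\emph{Points with $Z<\zeta$.} We first claim that
\begin{equation}\label{well}
T-(1-\chi)p\ge c(1+\psi^3)d^2,
\end{equation}
with $c$ independent of $\zeta$. In the first case $\Psi\ge1+\delta/2$, so the
bracket in Eq.~(\ref{T2}) is at least $2\psi^3+3\delta/2$. In the second case
$|\Psi-1|\le2\delta$, and there are three ranges.
\begin{itemize}
\item For $\psi\le1/3$, Eq.~(\ref{T1}) gives $T-p\ge\psi^2/2$.
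\item For $\psi\ge2/3$, the bracket in Eq.~(\ref{T2}) is at least
$c(1+\psi^3)$.
\item In between, the left side of Eq.~(\ref{well}) equals
$\psi^2(1-\psi)^2(1+2\psi)+O(\delta)$, which is bounded below by a positive
constant.
\end{itemize}
This proves the claim.

Next consider
\begin{equation}
W=(1-\chi)\psi^2+\chi(1-\chi)+|\nabla\chi|+|\nabla\chi|^2
+(\psi-\chi\Psi)^2+(\psi^2-\chi\Psi^2)^2 .
\end{equation}
Where $0<\chi<1$ we have $d\ge1/4$ and
$|\nabla\chi|\le3(|\nabla\psi-{\bf b}\psi|+Z)$. Where $\chi=0$ we have
$d=\psi\le1/3$, and where $\chi=1$ we have $d=|\psi-\Psi|$. Hence $W\le CQ$.

At these points $\eta=\chi\Phi$, and therefore
\begin{equation}
{\cal M}=\chi(1-\chi)|\nabla\Phi|^2-2(1-\chi)\psi^2\partial_z\Phi
+2\psi^2\Phi\,\partial_z\chi-2\chi\Phi\,\nabla\Phi\cdot\nabla\chi
-\Phi^2|\nabla\chi|^2\ge-C\zeta Q .
\end{equation}
Likewise $|{\bf G}\cdot\nabla\chi|\le C\zeta Q$ and
$|h|\psi^2\le C|h|+C\zeta Q$. For small enough $\zeta$, these bounds and
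Eq.~(\ref{well}) give ${\cal I}\ge cQ-CY$.

\emph{Points with $Z\ge\zeta$.} Here Eq.~(\ref{T1}) gives
$T-(1-\chi)p\ge\psi^5-C(1+Z)^5$. The clipping ensures
$|\nabla\eta|\le Z+\zeta|\nabla\chi|$. Since $\psi\le1$ wherever
$\nabla\chi\ne0$,
\begin{equation}
{\cal M}\ge-4Z\psi^2-2\zeta|\nabla\chi|-2Z^2-2\zeta^2|\nabla\chi|^2 .
\end{equation}
The only negative term quadratic in $\nabla\psi$ has the small coefficient
$\zeta^2$. For small enough $\zeta$, Young's inequality thus gives
\[
{\cal I}\ge\tfrac12|\nabla\psi-{\bf b}\psi|^2+\tfrac12\psi^5-C(1+Z)^5
\ge cQ-CY .
\]
Also $\psi^5\le CQ+C(1+Z)^5$, because $d\ge\psi/2$ when $\psi\ge2|\Psi|$. Hence
$W\le C(Q+Y)$ at these points.

We now fix $\zeta$ and insert the two pointwise bounds into Eq.~(\ref{loc}). For
\emph{every} $\psi\ge0$,
\begin{equation}\label{key}
{\cal E}[\psi]-\mu\overline{\psi^2}\ge-P\,\overline\chi+c\,\overline Q
-\varepsilon,\qquad
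\varepsilon=C\overline Y+|\overline\Pi-P|=O(\tau^2).
\end{equation}

The same quantities control spatial averages. Put
$S=\overline Q+\overline Y+L^{-3}$, so that $\overline W\le CS$. Let $F$ be $1$
or $|{\bf v}|^2/|{\bf q}|^2$. Replace $\psi$ by $\chi\Psi$ and $\psi^2$ by
$\chi\Psi^2$, and apply Eq.~(\ref{div}) to $\Psi$ and to $\Psi^2F$. The
Cauchy-Schwarz inequality and the Lemma give
\begin{equation}\label{avg}
\left|\overline\psi-\overline\chi\langle\Psi\rangle\right|
+\left|\overline{\psi^2F}-\overline\chi\langle\Psi^2F\rangle\right|
\le X\sqrt S ,
\end{equation}
where $X=O(1)$ does not depend on $\psi$. If $\overline{\psi^2}=n=f\nu$, the
choice $F=1$ shows that
\begin{equation}\label{frac}
|\overline\chi-f|\le CX\sqrt S .
\end{equation}

\subsection{Upper bound}

Let $\hat\Psi=\max(\Psi,1/2)$. It differs from $\Psi$ only where $Z\ge\zeta$,
and the dipolar energy is a bounded quadratic form of the density. Replacing one
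by the other therefore changes mean energies by less than any power of
$\lambda$.

Let $s(y)$ equal $1$ on an interval of length $fL$ and fall linearly to zero
over a unit length on each side. If $fL\ge L-2$, take $s=1$. Our trial state is
the slab $s\hat\Psi$. By stationarity, the mean of each local term of
${\cal E}-\mu\overline{\psi^2}$ is $f$ times its value for $\hat\Psi$, up to
$O(1/L)$. For the dipolar term,
\begin{equation}
\left\langle\overline{|\nabla\phi[s^2\Psi^2]|^2}\right\rangle
=\sum_{{\bf k},{\bf k}'}|(s^2)_{{\bf k}'}|^2\,
\langle|(\Psi^2)_{\bf k}|^2\rangle\cos^2\theta_{{\bf k}+{\bf k}'} .
\end{equation}
The terms with ${\bf k}=0$ vanish, since ${\bf k}'$ points along $y$. For the
others we use Eq.~(\ref{reg}) together with
\[
|\cos^2\theta_{{\bf k}+{\bf k}'}-\cos^2\theta_{\bf k}|\le
\frac{4|{\bf k}'|}{|{\bf k}|},\qquad
\sum_{{\bf k}'}|{\bf k}'|\,|(s^2)_{{\bf k}'}|^2\le
\left(\overline{|\nabla s^2|^2}\right)^{1/2}\le CL^{-1/2}.
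\]
The sum is then $f\langle|\nabla\Phi|^2\rangle+O(L^{-1/2})$. By
Eq.~(\ref{liq}), the slab has mean grand potential $-fP+O(\tau^2)=-P+O(\tau^2)$.

It remains to normalize the state. By Eq.~(\ref{reg}), its density differs from
$n$ by at most $C\tau^2$ in root mean square. If the density lies in
$[n/2,2n]$, we multiply the state by a constant. Otherwise, which has
probability at most $C\tau^4$, we use $\psi=\sqrt n$. All terms of the energy
have bounded second moments, so each change costs $O(\tau^2)$ on average. Thus
\begin{equation}\label{up}
\langle e(n,0)\rangle\le\mu n-P+C\tau^2 .
\end{equation}

\subsection{Proof of (i)--(iv)}

Because $P\ge0$ and $\overline\chi\le1$, Eq.~(\ref{key}) gives
${\cal E}[\psi]\ge\mu n-P+c\overline Q-\varepsilon$ at density $n$. Comparison
with Eq.~(\ref{up}) proves the energy statement in (iii), and shows that
$\langle S\rangle\le C\tau^2$ for a ground state. Statements (i) and (ii) now
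follow from $\overline W\le CS$ and Eqs.~(\ref{avg}) and (\ref{frac}).

For the Lagrange multiplier, consider the polynomial
\[
H(t)={\cal E}[t\psi]-\mu t^2n+P+\varepsilon .
\]
It is nonnegative for $t\ge0$ by Eq.~(\ref{key}). Moreover
$\langle H(1)\rangle\le C\tau^2$ and $H'(1)=2n(\mu_L-\mu)$. Its $t^4$ and $t^5$
coefficients are bounded by $C(1+\overline{\psi^5})\le C(1+S)$, and its $t^2$
coefficient is determined by these, $H(0)$ and $H(1)$. Hence
$B=\max_{[1/2,3/2]}|H''|$ has bounded mean. From $H(1\pm\tau)\ge0$ we get
$|H'(1)|\le H(1)/\tau+B\tau$, which completes (iii).

For (iv), first let $\mu\le\mu_c-\tau$. Use Eq.~(\ref{key}) at the coexistence
point, where $P=0$. The vacuum has zero grand potential, so a minimizer obeys
$0\ge(\mu_c-\mu)\overline{\psi^2}-\varepsilon$. This gives
$\overline{\psi^2}\simeq0$. If $\mu\ge\mu_c+\tau$, then $P\ge c\tau$. Comparing
Eq.~(\ref{key}) with the trial state $\hat\Psi$ gives
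$\langle P(1-\overline\chi)+c\overline Q\rangle\le C\tau^2$. Thus
$\overline\chi\simeq1$, and Eq.~(\ref{avg}) gives $\overline{\psi^2}\simeq\nu$.

\subsection{Proof of (v)}

Take ${\bf q}=(f\hat\nu_s)^{-1}{\bf J}$. For any admissible $\psi$ and
${\bf j}$, Eqs.~(\ref{avg}) and (\ref{frac}) give
\begin{equation}
\overline{|{\bf j}|^2/\psi^2}\ge
\overline{2{\bf j}\cdot{\bf v}-\psi^2|{\bf v}|^2}
\ge2{\bf J}\cdot{\bf q}-f\,{\bf q}\cdot\hat\nu_s{\bf q}
-CX|{\bf q}|^2\sqrt S .
\end{equation}
The first two terms on the right add up to
${\bf J}\cdot(f\hat\nu_s)^{-1}{\bf J}$. The last is at least
$-cS-C'X^2|{\bf q}|^4$, and the part $-c\overline Q$ of this is absorbed by
Eq.~(\ref{key}). This proves the lower bound.

For the upper bound we give the slab the current
\begin{equation}
{\bf j}=\frac{s^2{\bf J}}{\overline{s^2}}+\nabla\times(s^2{\bf A}),\qquad
{\bf A}=-\nabla\times\Delta^{-1}(\Psi^2{\bf v}).
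\end{equation}
It has mean ${\bf J}$, and it is divergence free because $J_y=0$. By the Lemma,
${\bf A}$ and $\nabla\times{\bf A}$ are $O(1)$.

By construction ${\sf P}(\Psi^2{\bf v})=O(\lambda^{2M+1})$. This implies
$\langle\Psi^2{\bf v}\rangle=\hat\nu_s{\bf q}+O(\lambda^{2M+1})
={\bf J}/f+O(\lambda^{2M+1})$. We also have
$\nabla\times{\bf A}=\Psi^2{\bf v}-\overline{\Psi^2{\bf v}}
-{\sf P}(\Psi^2{\bf v})$. Therefore ${\bf j}=\Psi^2{\bf v}+O(\tau^2)$ wherever
$s=1$.

In the two edge layers, $|{\bf j}|\le Cs\,(|{\bf J}|+|{\bf A}|
+|\nabla\times{\bf A}|)$, so they contribute $O(1/L)$. The mean flow energy is
thus $f\,{\bf q}\cdot\hat\nu_s{\bf q}+O(\tau^2)$. We normalize as before, taking
${\bf j}={\bf J}$ with the constant state. This proves (v). $\square$

\section{Laser speckle potential}\label{speckle}

We take the isotropic speckle of Refs.~\cite{AP,B}, written as
$U=\pm U_0(|{\cal A}|^2-1)$ with $\lambda=U_0$. The amplitude ${\cal A}$ is a
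sum over the ${\cal N}$ plane waves with $|{\bf k}|\le1/2\sigma$. Their
coefficients are independent circular complex Gaussians of variance
$1/{\cal N}$.

By Wick's theorem, a cumulant of order $\ell\ge2$ of $u=U/U_0$ is a sum of
$(\ell-1)!$ loops with one free momentum each. It is bounded by
$(\ell-1)!\,{\cal N}^{1-\ell}$ and vanishes if some $|{\bf k}_i|>1/\sigma$. Since
${\cal N}$ grows like $L^3$, Eq.~(\ref{reg}) holds, and the Theorem applies to
both signs of the potential. The spectrum is the overlap of two balls,
\begin{equation}
R(k)=48\pi^2U_0^2\sigma^3\left[1-\tfrac32\sigma k+\tfrac12(\sigma k)^3\right],
\qquad k\le1/\sigma,
\end{equation}
normalized so that $\langle U^2\rangle=U_0^2$.

In reduced units, put $x=\cos\theta_{\bf k}$,
$\beta=12\epsilon_{dd}/(\epsilon_{dd}-1)$ and $\alpha=3\sigma^2(1+\beta x^2)$.
At saturation $\Omega=k^2+\alpha/\sigma^2$. The radial integrals of $R/\Omega$
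and $R/\Omega^2$ are proportional to
\begin{align}
I(\alpha)&=9-6\alpha-24\sqrt\alpha\,\arctan\frac1{\sqrt\alpha}
+6\alpha(3+\alpha)\ln\left(1+\frac1\alpha\right),\\
K(\alpha)&=-I'(\alpha)=12+\frac{12}{\sqrt\alpha}\arctan\frac1{\sqrt\alpha}
-(18+12\alpha)\ln\left(1+\frac1\alpha\right).
\end{align}
Up to $O(U_0^3)$, the coexistence point is
\begin{equation}
\mu_c=-1-U_0^2\sigma^2\int_0^1I\,dx,\qquad
n_c=1-U_0^2\sigma^4\int_0^1(7+2\beta x^2)K\,dx .
\end{equation}
For every $0<n\le n_c$, Eq.~(\ref{lever}) gives, to the same accuracy,
\begin{align}
\frac{n_R}{n}&=1-\frac n{n_c}\left(1-U_0^2\sigma^4\int_0^1K\,dx\right),\\
\frac{n_s^\parallel}{n}&=1-4U_0^2\sigma^4\int_0^1x^2K\,dx,\qquad
\frac{n_s^\perp}{n}=1-2U_0^2\sigma^4\int_0^1(1-x^2)K\,dx .
\end{align}
Below $n_c$, the transverse value refers to a system whose domains are free to
align with the imposed flow, as the slab does.

The local form of the LHY term is best justified for a smooth speckle,
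$\sigma\gg\xi_*$. There $I\sim1/\alpha$ and $K\sim1/\alpha^2$. With
$\Lambda=\beta^{-1/2}\arctan\sqrt\beta$, the second-order shifts tend to
\begin{equation}
\mu_c+E_*=-\frac{\Lambda U_0^2}{3E_*},\qquad
\frac{n_c}{n_*}-1=-\frac{U_0^2}{18E_*^2}
\left(9\Lambda+\frac5{1+\beta}\right).
\end{equation}
The range of $U_0$ covered by the Theorem depends on $\sigma$.

The threshold is relevant to the examples of Ref.~\cite{B}. With its value of
$g_{\rm LHY}$ and scattering length $a$,
\[
n_*a^3=\pi\left[\frac{5(\epsilon_{dd}-1)}{64(1+3\epsilon_{dd}^2/2)}\right]^2 .
\]
For erbium ($a=56a_0$, $\epsilon_{dd}=1.17$) this gives
$n_*\approx2.3\times10^{21}\,{\rm m}^{-3}$. The density
$3.5\times10^{21}\,{\rm m}^{-3}$ used there lies inside the liquid phase. For
dysprosium ($a=80a_0$, $\epsilon_{dd}=1.63$) it gives
$n_*\approx4.0\times10^{21}\,{\rm m}^{-3}$. This equals the density used there,
to the quoted precision, so that example sits at the edge of coexistence.

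\section{Conclusion and outlook}\label{concl}

We have determined the ground state of the disordered dipolar gas with LHY
corrections, for $\epsilon_{dd}>1$, to all orders in the disorder. Above $n_c$
the perturbation series is asymptotically correct. Its second order confirms the
glassy fraction and superfluid density of Ref.~\cite{B} and corrects the
equation of state. Below $n_c$ the liquid coexists with vacuum, and
Eq.~(\ref{lever}) applies. Equation~(\ref{coex}) relates the disorder shift of
the saturation density to the glassy and normal densities. The proof uses only
$D\ge0$. At $D=0$ it covers the single-mode functional for mixtures
\cite{Petrov}, for which $n_*-n_c=7n_R$ at second order.

The results have three limits. They concern the functional (\ref{phys}), which
we have not derived from the many-body problem, and the threshold on $\lambda$
is not explicit. They do not resolve effects smaller than every power of
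$\lambda$, such as rare bubbles or droplets, so we have not proved that the
density is strictly discontinuous at fixed $\lambda$. For the same reason, the
superfluid density is established for currents as small as any fixed power of
$\lambda$, but not in the limit ${\bf J}\to0$ at fixed $\lambda$. Removing the
last two restrictions would require control of the dipolar interactions among
those rare regions.

\end{document}
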